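\documentclass[notitlepage,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,mathpazo}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{define}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{\textbf{Mechanism Design with Small Information Sets: Revelation Principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A direct mechanism hides every report from every other agent. We determine how much a mechanism must hide. The \emph{width} of a mechanism is the largest number of histories in an information set, so perfect information is width one. We provide three results. First, with independent types and utilities in $[0,1]$, every Bayesian incentive compatible social choice function is implemented, in a $5/\sqrt{s}$-equilibrium, by a canonical sequential-move mechanism of width $s$. The bound does not depend on the number of agents, types or outcomes. With at most $N$ types per agent, each agent moves $\log^{\ast}N$ times. Second, in auctions with arbitrary multidimensional values, width $s$ preserves the revenue and welfare of any sealed-bid mechanism up to $5s^{-1/4}$ per bidder, in an exact perfect Bayesian equilibrium. Third, the orders $1/\sqrt{s}$ and $\log^{\ast}N$ in the first result are optimal among all finite games with perfect recall.
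\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

The Bayesian revelation principle relies on secrecy. Truth telling in a direct mechanism is optimal only on average over the other agents' reports, so the designer conceals all of those reports until everyone has spoken.

Xiong (2024) asks whether the rules for disclosing earlier moves change what a mechanism can achieve. He shows that for additive solution concepts, which include perfect Bayesian equilibrium, a sequential-move game with perfect recall implements nothing that a simultaneous-move game cannot. Disclosure therefore never helps. The converse question remains:
\begin{equation}
\left(
\begin{array}{c}
\text{how much must a sequential-move mechanism conceal}\\
\text{in order to do everything that a simultaneous-move mechanism does?}
\end{array}
\right) \label{question}
\end{equation}

For obvious dominance (Li, 2017), the answer is nothing: perfect-information games suffice (Bade and Gonczarowski, 2017; Ashlagi and Gonczarowski, 2018; Mackenzie, 2020; Pycia and Troyan, 2023). For Bayesian implementation, the same is true whenever the rule is ex post incentive compatible. This covers the optimal auction of Myerson (1981) and, in terms of interim utilities, linear environments with independent one-dimensional private values (Gershkov et al., 2013). It does not cover optimal multi-item auctions (Yao, 2017). Mookherjee and Tsumagari (2014) characterize Bayesian incentives in a given dynamic protocol for one-dimensional types, and H\"afner, Pycia and Zeng (2025) study equilibria that survive the leakage of earlier moves. To our knowledge, (\ref{question}) has no general answer in the literature.

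We measure concealment by \emph{width}, the largest number of histories in an information set. Perfect information is width one. A direct mechanism for $n$ agents with $N$ types each has width $N^{n-1}$. One might expect the required width to grow with $n$ and $N$. Our main result is that it does not, once an arbitrarily small incentive error is allowed.

First, we construct one canonical game of width $s$. With independent types and utilities in $[0,1]$, it implements every Bayesian incentive compatible social choice function exactly, and no type gains more than $5/\sqrt{s}$ from any deviation (Theorem \ref{th:main}). Every move of every agent is public, and each agent is ignorant of just one number in $\{1,\dots,s\}$. No transfers are needed, and values may be interdependent. There are $\log^{\ast}N$ stages, which is at most five for $N\leq 2^{65536}$. Correlated priors are also covered, at the cost of a factor that measures the correlation.

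Second, in auctions we remove the incentive error. Width $s$ attains the revenue and welfare of any sealed-bid mechanism up to $5s^{-1/4}$ per bidder, in an exact perfect Bayesian equilibrium (Theorem \ref{th:auction}). In a variant of the game, each bidder seals $O(\log(1/\varepsilon))$ bits at the outset, the rest of the auction is open, and the loss is at most $\varepsilon$ per bidder.

Third, we prove lower bounds for all finite games with perfect recall, allowing chance moves, mixed strategies and unbounded payments (Theorem \ref{th:lower}). Width $s$ forces an error of order $1/\sqrt{s}$. In particular, perfect information does lose generality. Moreover, a small error at a fixed width requires order $\log^{\ast}N$ moves. Sequential moves, which are redundant when concealment is free, are thus indispensable when it is limited.

Several ingredients have precedents. Replacing a distribution by a small sample is the method of Alth\"ofer (1994), Lipton, Markakis and Mehta (2003), and Babichenko, Barman and Peretz (2014). It needs a sample of order $\varepsilon^{-2}\log N$, and Theorem \ref{th:lower} shows that no bounded number of stages can eliminate the dependence on $N$. Shrinking random lists over $\log^{\ast}$ rounds, with a matching bound on rounds, appears in Sanghvi and Vadhan (2008), following Goldreich, Goldwasser and Linial (1998). Those protocols have no hidden moves, and they limit a deviator's influence without making it small. Hiding a real message among fakes is used by Gordon and Katz (2012), and keys of about $2\log(1/\varepsilon)$ bits occur in entropic security (Dodis and Smith, 2005). Our keys follow the number-on-the-forehead model of Chandra, Furst and Lipton (1983).

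The proof of Theorem \ref{th:auction} is a dynamic version of the matching argument of Bei and Huang (2011) and Hartline, Kleinberg and Malekian (2011), with the price discount used by Daskalakis and Weinberg (2012). The lower bound follows posteriors that move one at a time, as in Aumann and Hart (2003), and exploits the advantage of finishing second, in the spirit of Cleve (1986).

Section \ref{sec:summary} explains the idea, Section \ref{sec:model} gives the model, and Section \ref{sec:tools} develops the tools. Sections \ref{sec:main}--\ref{sec:lower} prove the three theorems, and Section \ref{sec:conclude} concludes.

\section{Small information sets: a conceptual summary}\label{sec:summary}

This section is informal and considers two agents. Suppose an agent can still choose among $k$ reports, and she knows that her opponent's report is one of $m$ public draws from the prior. Her expected payoff from each report is then a sample mean. By reacting to the sample, she gains at most about
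\begin{equation}
\sqrt{\frac{\log k}{m}}. \label{heuristic}
\end{equation}
Her own freedom enters only through a logarithm. Both agents can therefore publish long lists of candidate reports and shorten them in step, keeping (\ref{heuristic}) small. The difficulty comes at the end. Under perfect information, one list reaches length one while the other agent still has a choice.

We resolve this by letting each agent maintain $s$ lists. A secret key, fixed in advance, selects the list that counts. When all lists have length $k$, an agent has $k$ options but faces $sk$ candidates for her opponent. When $k=1$, she has no option left, while her opponent still faces $s$ candidates. If the lengths are $k_1>\dots>k_T=1$, and $k_0$ bounds the number of types, her total gain is about
\begin{equation*}
\frac{1}{\sqrt{s}}\sum_{t=1}^{T}\sqrt{\frac{\log k_{t-1}}{k_t}}.
\end{equation*}
Taking $k_t$ of order $(\log k_{t-1})^2$ bounds this sum by a constant and gives $T\approx\log^{\ast}k_0$.

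\section{Model}\label{sec:model}

The agents are $\mathcal{I}=\{1,\dots,n\}$, with $n\geq2$. Agent $i$ privately observes a type in a finite set $\Theta_i$. The prior $\mu$ on $\Theta=\times_i\Theta_i$ has marginals $\mu_i$ with full support. The set of outcomes is $\mathcal{X}$, and $\Delta(\mathcal{X})$ is the set of lotteries with finite support. Utilities $u_i:\mathcal{X}\times\Theta\longrightarrow\mathbb{R}$ extend to lotteries by expectation. Define
\begin{equation*}
\kappa(\mu)\equiv\max_{i,\theta_i}\sum_{y\in\Theta_{-i}}\frac{\mu(y\mid\theta_i)^2}{\prod_{j\neq i}\mu_j(y_j)}.
\end{equation*}
For independent types, $\kappa(\mu)=1$.

Let $c_0=1$ and $c_{t+1}=2^{c_t}$, and let $\log^{\ast}x\equiv\min\{t:c_t\geq x\}$. Fix an integer $N\geq2$ with $|\Theta_i|\leq N$ for all $i$, and put $T\equiv\log^{\ast}N$.

\subsection{Mechanisms}

A mechanism is a finite extensive game form with perfect recall. It may contain chance moves, and it assigns an outcome to each terminal history. As in Xiong (2024), a history records moves and does not record types.

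\begin{define}
The width of a mechanism is the largest number of histories in an information set. Its length is the largest number of moves made by agents along a history.
\end{define}

\subsection{Strategies and solution concepts}

A strategy assigns a possibly randomized behavior strategy to each type. By Kuhn's theorem, we may equally use mixtures of pure strategies.

A strategy profile is an \emph{$\varepsilon$-equilibrium} if no type can raise her expected utility by more than $\varepsilon$ by changing her entire behavior strategy. Thus $\varepsilon$ bounds the total gain from a deviation, over all stages.

A \emph{perfect Bayesian equilibrium} (PBE) is a $0$-equilibrium in which every type's continuation play is optimal at every information set, under beliefs that follow Bayes' rule whenever the opponents' strategies allow that set to be reached.

\subsection{Implementation}

A social choice function (SCF) is a map $f:\Theta\longrightarrow\Delta(\mathcal{X})$. A strategy profile \emph{implements} $f$ if it yields the lottery $f(\theta)$ at every $\theta$. The SCF is \emph{Bayesian incentive compatible} (BIC) if
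\begin{equation*}
\theta_i\in\arg\max_{a\in\Theta_i}\sum_{y\in\Theta_{-i}}\mu(y\mid\theta_i)\,u_i\left[f(a,y),(\theta_i,y)\right],\quad\forall i,\ \forall\theta_i.
\end{equation*}
By the traditional revelation principle, the BIC functions are exactly those implemented in a $0$-equilibrium of some mechanism.

\section{New Tools}\label{sec:tools}

Fix a positive integer $s$, and let $\mathbb{Z}_s$ denote the integers modulo $s$.

\subsection{Keys}

Chance draws $\omega$ uniformly from $\mathbb{Z}_s^n$. Agent $i$ observes her \emph{key} $K_i\equiv\omega_{-i}$, which lies in $\mathcal{K}_i\equiv\mathbb{Z}_s^{n-1}$.

A \emph{diagonal} for $i$ is a set of $s$ profiles in $\times_{j\neq i}\mathcal{K}_j$, any two of which differ in the key of every agent $j\neq i$. Since every opponent's key contains $\omega_i$, the profile $K_{-i}$ is uniform on a diagonal given $K_i$. Our estimates use only the following weaker fact:
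\begin{equation}
\text{given }K_i\text{, the law of }K_{-i}\text{ is a mixture of uniform laws on diagonals.} \label{diagonal}
\end{equation}

\subsection{The canonical game}

Let $k_t\equiv c_{T-t}^{\,2}$ for $t=0,\dots,T$, so that $k_0\geq N$ and $k_T=1$. Agent $i$ has one \emph{thread} for each $r\in\mathcal{K}_i$. Thread $K_i$ is her \emph{real} thread.

\begin{define}[canonical game]
After the keys are drawn, there are stages $t=1,\dots,T$. In each stage, the agents move publicly in the order $1,\dots,n$. For each of her threads, agent $i$ announces a list in $\Theta_i^{k_t}$, with repetitions allowed. If $t\geq2$, every entry must appear in the previous list of the same thread. Her report $a_i$ is the single entry of the last list of her real thread.
\end{define}

The game has perfect recall. The histories in an information set of agent $i$ differ only in $\omega_i$, so its width is $s$.

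\subsection{Resampling and truthful play}

The \emph{resampling law} $\rho_i$ is the following distribution on the $T$ lists of a thread. The entries of the first list are independent draws from $\mu_i$. The entries of each later list are independent draws from the empirical distribution of the previous list.

Every legal sequence of lists has positive probability under $\rho_i$. Each entry has marginal law $\mu_i$. Given the first $t\geq1$ lists, the final entry follows the empirical distribution of list $t$.

To \emph{play a thread for type $a$} is to draw each list in this way and then, before announcing it, overwrite one uniformly chosen position with $a$. All such moves are legal, and the final entry is $a$. The next lemma is proved in Appendix \ref{app:plant}.

\begin{lemma}\label{lem:plant}
If $a$ is drawn from $\mu_i$ and a thread is played for $a$, then its lists have law $\rho_i$.
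\end{lemma}

In the \emph{truthful strategy}, agent $i$ plays her real thread for her true type. She plays every other thread for a fictitious type drawn from $\mu_i$. All draws are private and independent across threads.

\subsection{The value of reacting}

Fix an agent $i$ and a key $r$. Let $z$ denote all lists of all other agents, and let $Y\in\Theta_{-i}$ be their reports. Write $\E_r$ for expectation given $K_i=r$, when the other agents' threads follow their resampling laws, independently of each other and of the keys. In particular, $Y$ has law $\otimes_{j\neq i}\mu_j$.

A \emph{plan} $\pi$ specifies each list of thread $r$ as a function of the other agents' lists announced before it. It also specifies a decision $e\in\{0,1\}$ as a function of $z$.\footnote{The decision will mean accepting or declining a trade in Section \ref{sec:auction}. In Section \ref{sec:main}, $e\equiv1$.} We write $\pi(z)$ for the resulting lists and $a^{\pi}$ for the resulting report.

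\begin{prop}\label{prop:react}
Let $g:\Theta_{-i}\longrightarrow[0,\infty)$ satisfy $\E_r[g(Y)^2]\leq\kappa$. Let $\varphi:\Theta_i\times\Theta_{-i}\longrightarrow\mathbb{R}$ satisfy $|\varphi(a,y)-b(a)|\leq g(y)/2$ for some function $b$. Then every plan satisfies
\begin{equation*}
\E_r\left[e\,\varphi(a^{\pi},Y)\right]\leq\max\left\{0,\ \max_{a\in\Theta_i}\E_r[\varphi(a,Y)]\right\}+5\sqrt{\kappa/s}.
\end{equation*}
\end{prop}

We use a standard maximal inequality, whose proof is recalled in Appendix \ref{app:max}.

\begin{lemma}\label{lem:max}
Let $Z_1,\dots,Z_m$ be independent random elements of a finite set. Let $\Psi$ be a finite family of functions on that set with $|\psi|\leq g/2$ for all $\psi\in\Psi$. Then
\begin{equation*}
\E\max_{\psi\in\Psi}\sum_{\ell=1}^{m}\left(\psi(Z_\ell)-\E\psi(Z_\ell)\right)\leq\Big(2\ln|\Psi|\sum_{\ell=1}^{m}\E[g(Z_\ell)^2]\Big)^{1/2}.
\end{equation*}
\end{lemma}

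\noindent\textbf{Proof of Proposition \ref{prop:react}:} Add a null report $\varnothing$ with $\varphi(\varnothing,\cdot)=b(\varnothing)=0$. Let $A_0=\Theta_i\cup\{\varnothing\}$. For $t\geq1$, let $A_t$ consist of $\varnothing$ and the entries of the plan's stage-$t$ list. Let $\mathcal{F}_t$ be generated by all other agents' lists through stage $t$. Then $A_t$ is $\mathcal{F}_t$-measurable, $A_t\subset A_{t-1}$, and $|A_t|\leq k_t+1$. Define
\begin{equation*}
M_t(a)\equiv\E_r[\varphi(a,Y)\mid\mathcal{F}_t],\qquad V_t\equiv\max_{a\in A_t}M_t(a).
\end{equation*}
The left side of the claimed inequality is at most $\E_rV_T$, and the maximum on its right side is $V_0$. Since the sets $A_t$ are nested,
\begin{equation}
V_t-V_{t-1}\leq\max_{a\in A_{t-1}}\left(M_t(a)-M_{t-1}(a)\right). \label{step}
\end{equation}

Fix $t\geq1$, and index list positions by $\mathbb{Z}_{k_t}$. Take a diagonal $\{r^1,\dots,r^s\}$ and shifts $(d_j)_{j\neq i}$ in $\mathbb{Z}_{k_t}$. Let $Z_{q,\ell}\in\Theta_{-i}$ be the profile whose $j$-th coordinate is entry $\ell+d_j$ of the stage-$t$ list in thread $r_j^q$ of agent $j$. Consider
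\begin{equation}
\frac{1}{sk_t}\sum_{q=1}^{s}\sum_{\ell\in\mathbb{Z}_{k_t}}\varphi(a,Z_{q,\ell}). \label{average}
\end{equation}
Given $\mathcal{F}_t$ and the keys, the opponents' reports are independent draws from the empirical distributions of their real lists. Hence $M_t(a)$ is the average of (\ref{average}) over all shifts and over the mixture of diagonals in (\ref{diagonal}). The weights depend on neither $a$ nor the lists. Likewise, $M_{t-1}(a)$ is the same average of the conditional means of (\ref{average}) given $\mathcal{F}_{t-1}$.

For a fixed diagonal and fixed shifts, the $sk_t$ profiles $Z_{q,\ell}$ use disjoint list positions. They are therefore independent given $\mathcal{F}_{t-1}$. Unconditionally, each has the law of $Y$.

Apply Lemma \ref{lem:max}, given $\mathcal{F}_{t-1}$, to the functions $\varphi(a,\cdot)-b(a)$ with $a\in A_{t-1}$. Using (\ref{step}), convexity of the maximum and concavity of the square root, we obtain
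\begin{equation}
\E_r[V_t-V_{t-1}]\leq\sqrt{\frac{2\kappa\ln(k_{t-1}+1)}{sk_t}}. \label{increment}
\end{equation}
Put $c=c_{T-t}$. Then $k_t=c^2$ and $k_{t-1}+1=4^c+1\leq5^c$. Summing (\ref{increment}) gives
\begin{equation*}
\E_rV_T-V_0\leq\sqrt{\frac{2\kappa\ln5}{s}}\sum_{t\geq0}c_t^{-1/2}\leq5\sqrt{\kappa/s},
\end{equation*}
because $\sqrt{2\ln5}<1.8$ and $1+2^{-1/2}+\frac12+\frac14+\frac1{256}+\dots<2.5$. $\blacksquare$

\section{Implementation by games of bounded width}\label{sec:main}

\subsection{Revelation principle}

\begin{theo}\label{th:main}
Suppose utilities lie in $[0,1]$, and let $f$ be BIC. For every $s$, consider the canonical game of width $s$ with outcome $f(a_1,\dots,a_n)$. Truthful play implements $f$ and is a $5\sqrt{\kappa(\mu)/s}$-equilibrium. Each agent moves $\log^{\ast}N$ times.
\end{theo}

\noindent\textbf{Proof of Theorem \ref{th:main}:} Truthful reports equal the true types, so $f$ is implemented. Fix $i$, her type $\theta_i$ and her key $r$, and define
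\begin{equation*}
g(y)\equiv\frac{\mu(y\mid\theta_i)}{\prod_{j\neq i}\mu_j(y_j)},\qquad\varphi(a,y)\equiv\frac12+g(y)\left(u_i\left[f(a,y),(\theta_i,y)\right]-\frac12\right).
\end{equation*}
Then $\E_r[g(Y)]=1$, $\E_r[g(Y)^2]\leq\kappa(\mu)$ and $|\varphi-\frac12|\leq g/2$.

Truthful opponents do not react to $i$'s moves. Suppose for a moment that their types were drawn from $\otimes_{j\neq i}\mu_j$. The types behind all their threads would then be independent of each other and of the keys. By Lemma \ref{lem:plant}, their lists would have the law that defines $\E_r$. Their true types equal $Y$, so the actual law given $\theta_i$ has density $g(Y)$ with respect to this one.

A pure strategy of $i$ induces a plan $\pi$ with $e\equiv1$. Her expected utility from it is
\begin{equation*}
\E_r\left[g(Y)\,u_i\left[f(a^{\pi},Y),(\theta_i,Y)\right]\right]=\E_r[\varphi(a^{\pi},Y)].
\end{equation*}
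By BIC, $\max_a\E_r[\varphi(a,Y)]$ is her truthful expected utility, which is nonnegative. Proposition \ref{prop:react} bounds her gain for every key and every pure strategy, and hence for every strategy. $\blacksquare$

The game tree does not depend on the prior or the utilities, and $f$ enters only at the end. Truthful play is also nearly sequentially rational. With $\varepsilon=5\sqrt{\kappa(\mu)/s}$, a type reaches an information set at which she could gain more than $\sqrt{\varepsilon}$ with probability at most $\sqrt{\varepsilon}$. Otherwise, deviating at the first such set would gain more than $\varepsilon$.

\subsection{Two variants}\label{sec:variants}

The canonical game has $s^{n-1}$ threads per agent. Two variants have only $s$ threads per agent and need no keys drawn by chance. Their width is $s^{n-1}$, but each agent conceals only $\log_2s$ bits.

\emph{One sealed number.} At the outset, each agent secretly submits her own key in $\mathcal{K}_i=\mathbb{Z}_s$. Truthful play chooses it uniformly. The uniform law on $\mathbb{Z}_s^{n-1}$ is a mixture of uniform laws on the diagonals $\{x+(q,\dots,q):q\in\mathbb{Z}_s\}$, so (\ref{diagonal}) holds. Our bound holds for each key separately, so choosing one's key does not help, and the error is as in Theorem \ref{th:main}. With independent types, $\lceil2\log_2(1/\varepsilon)\rceil+5$ sealed bits per agent give an $\varepsilon$-equilibrium.

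\emph{One final simultaneous move.} All $T$ stages have perfect information, after which the agents simultaneously name their real threads. A truthful agent chooses hers uniformly in advance. For a deviator, let $A_t$ in the proof of Proposition \ref{prop:react} contain the entries of all her lists. The term $k_{t-1}+1$ in (\ref{increment}) becomes $sk_{t-1}+1\leq(5s)^c$. The error is therefore at most $5\sqrt{\kappa(\mu)\log_5(5s)/s}$.

\section{Auctions: exact equilibrium}\label{sec:auction}

In an \emph{auction environment}, types are independent, and an outcome consists of payments and an allocation $x=(x_1,\dots,x_n)$ from a finite feasible set. Replacing any $x_i$ by a null allocation preserves feasibility. Bidder $i$'s utility is $v_i(x_i,\theta_i)$ minus her payment, where $v_i\in[0,1]$ and the null allocation has value zero. Values and feasibility are otherwise unrestricted. Play is \emph{individually rational} if every type has nonnegative expected utility.

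\begin{theo}\label{th:auction}
Fix a BIC and individually rational direct mechanism in an auction environment. For every $s$, some mechanism of width at most $s$ and length at most $n(\log^{\ast}N+1)$ has an individually rational PBE with the following property. Each bidder's expected payment and expected value are each at most $5s^{-1/4}$ below their levels in the direct mechanism.
\end{theo}

We let bidders react to each other, and set prices so that their lists still follow the resampling laws on average over types.

\subsection{Tolls}

Let $\eta\equiv(5/\sqrt{s})^{1/2}$, so that $2\eta<5s^{-1/4}$. If $\eta\geq1$, allocating and charging nothing proves the theorem. Assume $\eta<1$.

Let $f$ be the allocation rule of the direct mechanism, and let $p_i(a)$ be the interim payment for report $a$. Let $P_i$ and $W_i$ be bidder $i$'s ex ante payment and utility. Individual rationality gives $P_i\leq1$.

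Add to the canonical game a final public stage, in which each bidder announces a decision $e\in\{0,1\}$ for each of her threads. An allocation $x$ is then drawn from $f(a_1,\dots,a_n)$. If $e=1$ on her real thread, bidder $i$ receives $x_i$ and pays $(1-\eta)p_i(a_i)$. Otherwise she receives the null allocation. In either case she also pays a \emph{toll} $\lambda_{i,r}(z,L)$, where $r$ is her key, $z$ denotes the others' lists and $L$ denotes the lists of her real thread. The width is still $s$. For a plan $\pi$, define
\begin{align*}
U_{i,r}(\theta_i,\pi)&\equiv\E_r\left[e\left(v_i(f_i(a^{\pi},Y),\theta_i)-(1-\eta)p_i(a^{\pi})\right)\right],\\
\Lambda_{i,r}(\pi)&\equiv\E_r\left[\lambda_{i,r}(z,\pi(z))\right].
\end{align*}
The following lemma is proved in Appendix \ref{app:toll}.

\begin{lemma}\label{lem:toll}
For each $i$ and $r$, there exist a toll $\lambda_{i,r}$ and a distribution $\tau_{i,r}$ on pairs $(\theta_i,\pi)$, with marginal $\mu_i$ on types, such that:

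(a) for every fixed $z$, the lists $\pi(z)$ have law $\rho_i$;

(b) for every $(\theta_i,\pi)$ in the support, $\pi$ maximizes $U_{i,r}(\theta_i,\cdot)-\Lambda_{i,r}(\cdot)$;

(c) $\min_{\pi}\Lambda_{i,r}(\pi)=0$;

(d) the mean of $U_{i,r}$ under $\tau_{i,r}$ is at least $W_i+\eta P_i$.
\end{lemma}

\subsection{Proof of Theorem \ref{th:auction}}

A bidder with type $\theta_i$ and key $r$ draws the plan for thread $r$ from $\tau_{i,r}(\cdot\mid\theta_i)$. For each other thread $r'$, she independently draws a plan from the marginal of $\tau_{i,r'}$. After averaging over types, all plans are independent of each other and of the keys.

First, we show that this is a $0$-equilibrium. Fix bidder $i$, her type, her key $r$ and any pure strategy of hers. A candidate value of $z$ determines her lists, and hence all lists. It occurs exactly when, for each opponent $j$ and each thread of $j$, the plan of that thread responds to the lists of $j$'s opponents as $z$ prescribes. By independence and (a), the probability of $z$ is the product of its resampling probabilities, whatever the keys.

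Thus $z$ and the keys have the law that defines $\E_r$, no matter what $i$ does. Given $K_i$ and $z$, the opponents' final decisions carry no information about the keys, and they do not affect her utility. Her best attainable utility is therefore $\max_{\pi}[U_{i,r}(\theta_i,\pi)-\Lambda_{i,r}(\pi)]$, which she attains by (b). It is nonnegative by (c), since she can minimize the expected toll and set $e\equiv0$.

Second, we obtain a PBE. Every legal announcement of lists has positive equilibrium probability, after every history and for all keys. Before her last move, a deviator therefore never takes an opponent to an information set that the opponent's type reaches with probability zero. After her last move, the remaining decisions do not affect her. We can consequently replace each type's behavior at her zero-probability information sets by a best reply, without changing anyone else's problem. Beliefs follow Bayes' rule where it applies. It can fail to apply only in the final stage, where we choose beliefs arbitrarily.

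Third, we bound the losses. Fix $i$ and $r$, and let $P'$ be the mean of $\E_r[e\,p_i(a^{\pi})]$ under $\tau_{i,r}$. Apply Proposition \ref{prop:react} with $g\equiv1$ and $\varphi(a,y)=v_i(f_i(a,y),\theta_i)-p_i(a)$. By BIC and individual rationality, the maximum in that proposition is the utility of $\theta_i$ in the direct mechanism. Hence the mean of $U_{i,r}$ is at most $W_i+\eta^2+\eta P'$. Together with (d), this gives $P'\geq P_i-\eta$.

Expected tolls are nonnegative by (c). The bidder's expected payment is thus at least
\begin{equation*}
(1-\eta)(P_i-\eta)\geq P_i-2\eta.
\end{equation*}
Her expected value is the mean of $U_{i,r}$ plus $(1-\eta)P'$. This is at least $W_i+P_i-\eta$, and $W_i+P_i$ is her expected value in the direct mechanism. $\blacksquare$

The same proof applies to the sealed-number variant in Section \ref{sec:variants}. There $U_{i,r}$ does not depend on $r$, so we can use the same toll and the same $\tau_{i,r}$ for every key. Each bidder is then willing to choose her key uniformly.

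\section{Lower bounds on width and length}\label{sec:lower}

\subsection{An auction that requires concealment}

Let $Q$ be even. There are two bidders, and $j$ denotes the opponent of $i$. Each bidder receives nothing, a prize, or access to a project $x=(x_1,x_2)\in\{1,\dots,Q\}^2$. Two prizes are available. If both bidders receive access, it must be to the same project. Independently, each bidder is of one of two equally likely kinds.

\begin{itemize}
\item An \emph{insider} has a uniformly distributed label $a_i\in\{1,\dots,Q\}$. She has value $1/2$ for access to a project with $x_i=a_i$, and value zero for everything else.
\item A \emph{speculator} has a $Q\times Q$ matrix $\sigma$ of signs. Its rows are independent and uniform among the sign vectors that sum to zero. She has value $1$ for a prize and value $(1+\sigma(x_i,x_j))/2$ for access to $x$.
\end{itemize}

Call this auction environment $\mathcal{E}_Q$. Its number of types per bidder, $N\leq Q+2^{Q^2}$, satisfies $\log^{\ast}N\leq\log^{\ast}Q+3$.

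A direct mechanism extracts the entire surplus of $3/2$. It sells a prize to each speculator for $1$ and access to each insider for $1/2$. It sets $x_i=a_i$ for an insider and draws $x_i$ uniformly for a speculator. A speculator who poses as an insider faces a uniform $x_j$ and obtains zero. The mechanism is therefore BIC and individually rational.

\begin{theo}\label{th:lower}
There is an absolute constant $C$ with the following property. Suppose a mechanism of width at most $s$ for $\mathcal{E}_Q$ has an individually rational $\varepsilon$-equilibrium with expected revenue $3/2-\Delta$.

(i) If $Q\geq2^{15}s$, then $\Delta+\varepsilon\geq2^{-18}/\sqrt{s}$.

(ii) If the length is at most $R\geq1$ and $\log^{\ast}Q\geq\log^{\ast}s+32R+C$, then $\Delta+\varepsilon\geq2^{-18}$.
\end{theo}

Let $\varepsilon^{\ast}(s)$ be the infimum of those $\varepsilon$ for which every BIC function, in every environment with independent types and utilities in $[0,1]$, can be implemented in an $\varepsilon$-equilibrium with width at most $s$.

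\begin{coro}
For every $s$, we have $2^{-19}/\sqrt{s}\leq\varepsilon^{\ast}(s)\leq5/\sqrt{s}$. For fixed $s$ and $\varepsilon<2^{-19}$, implementation with two agents and $N$ types requires length $\Omega(\log^{\ast}N)$ in the worst case.
\end{coro}

\noindent\textbf{Proof:} The upper bound is Theorem \ref{th:main}. For the lower bounds, restrict payments in $\mathcal{E}_Q$ to $\{0,1/2,1\}$ and rescale utilities from $[-1,1]$ to $[0,1]$. Let $f$ be the direct mechanism above, including its payments. Any profile that implements $f$ is individually rational and has $\Delta=0$, so Theorem \ref{th:lower} applies. $\blacksquare$

\subsection{Imitation}

Fix a mechanism and an equilibrium as in Theorem \ref{th:lower}. An insider is \emph{served} if she receives access to a project with $x_i=a_i$. Let $\delta_i$ be the probability that $i$ is not served, given that she is an insider, and put $\delta=\delta_1+\delta_2$. Let $U_i\geq0$ be the average utility of $i$'s speculators. On average, insiders pay at most $(1-\delta_i)/2$ and speculators pay at most $1-U_i$. Hence
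\begin{equation}
\Delta\geq\delta/4+(U_1+U_2)/2. \label{loss}
\end{equation}
Both parts of the theorem hold if $\Delta>2^{-15}$. From now on we may therefore assume
\begin{equation}
\delta\leq2^{-13}. \label{small}
\end{equation}

An \emph{imitation} by $i$ is a strategy for her speculators that also privately selects a label $a^{\ast}$. We require that, after averaging over $\sigma$, the label $a^{\ast}$ and the terminal history have the same joint law as an insider's label and the terminal history. Its \emph{gain} is $G_i\equiv\E[\sigma(a^{\ast},x_j)]$, with the convention $x=(1,1)$ when nobody receives access.

An imitator pays on average what an insider pays, which is at most $1/2$. Her expected value is at least $(1+G_i)/2-\delta_i$. Therefore $U_i+\varepsilon\geq G_i/2-\delta_i$, and (\ref{loss}) gives
\begin{equation}
G_1+G_2\leq8\Delta+4\varepsilon. \label{gain}
\end{equation}
It remains to construct imitations with large gains.

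Let $\PP$ be the law of play when both bidders are insiders. Given their labels, the probability of a history is a product of three factors, one for chance and one for each bidder. The labels are thus independent given any history of positive probability. The posterior $\beta^i$ on $i$'s label changes only when she moves. By perfect recall, it is constant on each of her information sets.

Bidder $i$ is \emph{$m$-settled} if $\beta^i$ gives probability greater than $7/8$ to some set of $m$ labels. Her \emph{$m$-settling move} is the first move after which this holds. For $m\leq Q/2$, she is not $m$-settled at the start.

\begin{define}
A pair of integers $1\leq m\leq M\leq Q/2$ is abrupt if, with $\PP$-probability at least $7/8$, each of the two bidders has an $m$-settling move that is also her $M$-settling move.
\end{define}

\begin{lemma}\label{lem:abrupt}
The pair $(1,1)$ is abrupt. If the length is at most $R$ and $1=m_0\leq\dots\leq m_{16R}\leq Q/2$, then $(m_\ell,m_{\ell+1})$ is abrupt for some $\ell<16R$.
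\end{lemma}

Given an abrupt pair $(m,M)$, put $d=sm$. For $k\geq1$, let $\gamma(k)$ be the expected maximum of $k$ independent copies of $\frac1d\sum_{b=1}^{d}\sigma(1,b)$, and let $\gamma(0)=0$. The function $\gamma$ is nondecreasing and takes values in $[0,1]$.

Draw $k$ labels independently from a distribution $\beta$. Let $D$ be the set of draws whose label occurs only once, and define
\begin{equation*}
w_k(\beta)\equiv\E\left[\frac{|D|}{k}\,\gamma(|D|)\right].
\end{equation*}

\begin{prop}\label{prop:imitate}
Let $(m,M)$ be abrupt, $Q\geq2^{15}d$ and $k\geq2$. Suppose $w_k(\beta)\geq\gamma(k)/64$ whenever $\beta$ gives probability at most $7/8$ to every set of $M$ labels. Then there are imitations with $G_1+G_2\geq2^{-13}\gamma(k)$.
\end{prop}

The bidder who settles second can confine her opponent's label to $d$ candidates while her own label is still open. She then picks a label whose row of $\sigma$ is favorable on those candidates. Appendices \ref{app:abrupt} and \ref{app:imitate} prove the lemma and the proposition.

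\subsection{Proof of Theorem \ref{th:lower}}

For (i), take $m=M=1$ and $k=2$, so that $d=s$. If no label has probability above $7/8$, then
\begin{equation*}
w_2(\beta)=\Big(1-\sum_a\beta(a)^2\Big)\gamma(2)\geq\gamma(2)/8.
\end{equation*}
Let $S=\sum_{b=1}^{s}\sigma(1,b)$, so that $\E S^2=s(Q-s)/(Q-1)\geq0.99s$. The mean of a continuous convex function of a sample sum is no larger without replacement than with replacement (Hoeffding, 1963, Theorem 4). Hence $\E S^4\leq3s^2$. H\"older's inequality gives
\begin{equation*}
\E|S|\geq(\E S^2)^{3/2}/(\E S^4)^{1/2}\geq\sqrt{s}/2.
\end{equation*}
With $S'$ an independent copy, $\gamma(2)=\E|S-S'|/(2s)\geq\E|S|/(2s)\geq1/(4\sqrt{s})$. Proposition \ref{prop:imitate} and (\ref{gain}) now give $8(\Delta+\varepsilon)\geq2^{-15}/\sqrt{s}$.

For (ii), let $m_0=1$ and $m_{\ell+1}=128\cdot3^{sm_\ell}$. The numbers $y_\ell=9sm_\ell$ satisfy $y_{\ell+1}\leq y_\ell2^{y_\ell}\leq2^{2^{y_\ell}}$. Thus $\log^{\ast}y_{16R}\leq\log^{\ast}(9s)+32R$. For a suitable absolute constant $C$, the hypothesis implies $Q\geq2^{15}sm_{16R}$. By Lemma \ref{lem:abrupt}, there is an abrupt pair with $M=128\cdot3^d$ and $Q\geq2^{15}d$. Take $k=M/2$.

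A row of $\sigma$ is positive on its first $d$ entries with probability at least $3^{-d}$. Since $k/32=2\cdot3^d$, we have $\gamma(k/32)\geq1-2\exp(-2)>1/2$.

Suppose $\beta$ gives probability at most $7/8$ to its $M$ most likely labels. The other labels have total probability at least $1/8$, and each has probability at most $1/M$. Hence $\E[|D|/k]\geq\frac18(1-k/M)=\frac1{16}$. Discarding the event $|D|<k/32$ gives
\begin{equation*}
w_k(\beta)\geq\frac12\left(\frac1{16}-\frac1{32}\right)=\frac1{64}\geq\frac{\gamma(k)}{64}.
\end{equation*}
Proposition \ref{prop:imitate} and (\ref{gain}) give $8(\Delta+\varepsilon)\geq2^{-14}$. $\blacksquare$

\section{Conclusion}\label{sec:conclude}

With independent types and bounded utilities, Bayesian implementation up to a small incentive error $\varepsilon$ requires information sets of size $\Theta(\varepsilon^{-2})$ in the worst case, whatever the numbers of agents and types. In auctions, an exact equilibrium within $\varepsilon$ per bidder of the optimal revenue requires hiding $\Theta(\log(1/\varepsilon))$ bits from each bidder in the worst case.

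Two questions remain. The optimal revenue loss at width $s$ lies between the orders $s^{-1/2}$ and $s^{-1/4}$, and we have not determined it. We also do not know the best dependence on correlation in Theorem \ref{th:main}.

\appendix

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:plant}}\label{app:plant}

Let $\nu_0=\mu_i$, and let $\nu_t$ be the empirical distribution of list $t$. When the thread is played for $a$, we have $\nu_{t-1}(a)>0$. The conditional probability of the list $(y_1,\dots,y_{k_t})$ is
\begin{equation*}
\frac1{k_t}\sum_{\ell}\mathbf{1}\{y_\ell=a\}\prod_{\ell'\neq\ell}\nu_{t-1}(y_{\ell'})=\frac{\nu_t(a)}{\nu_{t-1}(a)}\prod_{\ell}\nu_{t-1}(y_\ell).
\end{equation*}
The ratios telescope. A legal sequence $L$ with final entry $a$ therefore has probability $\rho_i(L)/\mu_i(a)$ when the thread is played for $a$, and probability zero when it is played for any other type. Averaging over types gives $\rho_i(L)$. $\blacksquare$

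\subsection{Proof of Lemma \ref{lem:max}}\label{app:max}

Introduce independent copies $Z'_\ell$ and independent uniform signs $\xi_\ell$. By Jensen's inequality and symmetry, the left side is at most
\begin{equation*}
\E\max_{\psi}\sum_\ell\xi_\ell\left(\psi(Z_\ell)-\psi(Z'_\ell)\right)\leq2\,\E\max_{\psi}\sum_\ell\xi_\ell\psi(Z_\ell).
\end{equation*}
Condition on the $Z_\ell$, and put $v=\frac14\sum_\ell g(Z_\ell)^2$. Each sum on the right has moment generating function at most $\exp(x^2v/2)$ at $x$. The expected maximum is thus at most
\begin{equation*}
\inf_{x>0}\left(\frac{\ln|\Psi|}{x}+\frac{xv}{2}\right)=\sqrt{2v\ln|\Psi|}.
\end{equation*}
Taking expectations and using concavity of the square root proves the lemma. $\blacksquare$

\subsection{Proof of Lemma \ref{lem:toll}}\label{app:toll}

We drop the subscripts $i,r$ from $U$, $\Lambda$, $\lambda$ and $\tau$. Consider the finite linear program that maximizes $\sum\tau(\theta_i,\pi)U(\theta_i,\pi)$ over $\tau\geq0$, subject to
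\begin{equation*}
\sum_{\pi}\tau(\theta_i,\pi)=\mu_i(\theta_i),\ \forall\theta_i,\qquad\sum_{\theta_i,\pi}\tau(\theta_i,\pi)\mathbf{1}\{\pi(z)=L\}=\rho_i(L),\ \forall(z,L),
\end{equation*}
where $z$ and $L$ range over legal lists. Playing the thread for the true type and setting $e\equiv1$ is a mixture of plans that ignore $z$. It is feasible by Lemma \ref{lem:plant}, and its value is $W_i+\eta P_i$. An optimal $\tau$ therefore satisfies (a) and (d).

By linear programming duality, there are numbers $\alpha(\theta_i)$ and $\zeta(z,L)$ such that
\begin{equation*}
\alpha(\theta_i)+\sum_z\zeta(z,\pi(z))\geq U(\theta_i,\pi),\quad\forall(\theta_i,\pi),
\end{equation*}
with equality on the support of $\tau$. Every $z$ has positive probability under the resampling laws. Let $\lambda(z,L)$ be $\zeta(z,L)$ divided by that probability. Then $\Lambda(\pi)=\sum_z\zeta(z,\pi(z))$, which gives (b). Adding a constant to $\lambda$ gives (c) and preserves (b). $\blacksquare$

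\subsection{Proof of Lemma \ref{lem:abrupt}}\label{app:abrupt}

The opponent is an insider with probability $1/2$, so $\PP(i\text{ is not served})\leq2\delta_i$. At a terminal history with no $1$-settling move of $i$, she is unserved with conditional probability at least $1/8$. Such histories thus have probability at most $16\delta_i$. By (\ref{small}), both bidders have $1$-settling moves with probability at least $15/16$. In particular, $(1,1)$ is abrupt.

On this event, each bidder has an $m_\ell$-settling move for every $\ell$, and it comes weakly earlier as $\ell$ increases. There are at most $R$ moves in total. Hence there are at most $R$ indices $\ell<16R$ at which some bidder's $m_\ell$-settling and $m_{\ell+1}$-settling moves differ. For some fixed $\ell$, the probability that both bidders settle and such a difference occurs is at most $1/16$. The pair $(m_\ell,m_{\ell+1})$ is abrupt. $\blacksquare$

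\subsection{Proof of Proposition \ref{prop:imitate}}\label{app:imitate}

\noindent\textbf{Step 1: when to deviate.} If $j$ has made an $m$-settling move, let $B_j$ be the set of her $m$ most likely labels just after that move, with ties broken by order. Then
\begin{equation}
\PP(j\text{ has an }m\text{-settling move and }a_j\notin B_j)\leq1/8. \label{miss}
\end{equation}
Let $I$ be an information set of $i$ with $\PP(I)>0$, and let $\beta_I$ be the posterior on her label there. Take the union of the sets $B_j$ over the positive-probability histories in $I$ at which $B_j$ is defined. Since $|I|\leq s$, this union has at most $d$ elements. Extend it to a set $B(I)$ of exactly $d$ labels.

Call $I$ \emph{favorable} if $i$ is not $M$-settled at $I$ and $\PP(a_j\in B(I)\mid I)\geq1/8$. Let $H_i$ be the event that $i$ reaches a favorable information set. We claim that
\begin{equation}
\PP(H_1)+\PP(H_2)\geq3/8. \label{reach}
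\end{equation}

Let $F_i$ be the event that the condition in the definition of abruptness holds, $i$ settles second, and $a_j\in B_j$. By (\ref{miss}), $\PP(F_1)+\PP(F_2)\geq5/8$. On $F_i$, consider the information set $I$ at which $i$ makes her $M$-settling move. She is not $M$-settled at $I$, and $a_j\in B(I)$. On $F_i\setminus H_i$, we must therefore have $\PP(a_j\in B(I)\mid I)<1/8$.

Whether $i$ makes her $M$-settling move at a given $I$ is determined by $I$ and her action there. Given $I$, that action is independent of $a_j$. She makes at most one such move, so summing over $I$ gives $\PP(F_i\setminus H_i)\leq1/8$. This proves (\ref{reach}).

\medskip
\noindent\textbf{Step 2: the imitation.} The speculator draws a uniform label and plays as that insider until she first reaches a favorable set $I$. If she never does, $a^{\ast}$ is that label.

At $I$, she draws $a^1,\dots,a^k$ independently from $\beta_I$. Let $D$ be the set of indices whose label occurs only once. She picks an index uniformly. If it lies in $D$, she replaces it by an index $q\in D$ that maximizes $\sum_{b\in B(I)}\sigma(a^q,b)$, breaking ties uniformly. She lets $a^{\ast}$ be the selected label and continues as that insider.

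Given the draws, the rows indexed by $D$ are independent and identically distributed. Each of the $k$ indices is therefore selected with probability $1/k$ after averaging over $\sigma$. Thus $a^{\ast}$ has law $\beta_I$, independently of the history within $I$ and of the opponent's type. By perfect recall, the same is true of a genuine insider's label, whether the opponent is an insider or a speculator. The strategy is therefore an imitation.

\medskip
\noindent\textbf{Step 3: its gain.} Play up to $I$ is independent of $\sigma$, and plays outside $H_i$ contribute zero to $G_i$. Define
\begin{equation*}
\chi_I(b)\equiv\left\{
\begin{array}{ll}
1, & \text{if }b\in B(I),\\
-d/(Q-d), & \text{otherwise.}
\end{array}
\right.
\end{equation*}
Fix the draws. The best row in $D$ has expected entry $\gamma(|D|)$ at each $b\in B(I)$, by symmetry. Its entries sum to zero, so its expected entry at an arbitrary $b$ is $\gamma(|D|)\chi_I(b)$. An index outside $D$ is selected independently of $\sigma$. Consequently,
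\begin{equation*}
\E\left[\mathbf{1}\{q\text{ is selected}\}\,\sigma(a^q,b)\mid a^1,\dots,a^k\right]=\frac1k\,\mathbf{1}\{q\in D\}\,\gamma(|D|)\,\chi_I(b).
\end{equation*}
Put $w_I(a)\equiv\E[\mathbf{1}\{1\in D\}\gamma(|D|)\mid a^1=a]$. Then $0\leq w_I\leq\gamma(k)$, and the mean of $w_I$ under $\beta_I$ is $w_k(\beta_I)\geq\gamma(k)/64$.

Play after $I$ depends on $\sigma$ and the draws only through the selected label. Summing the preceding identity over $q$, and over $b$ according to the resulting law of $x_j$, yields
\begin{equation*}
G_i=\E\left[\mathbf{1}_{H_i}\,w_I(a_i)\,\chi_I(x_j)\mid i\text{ is an insider}\right].
\end{equation*}
Here the expectation refers to equilibrium play, and $I$ is the first favorable set.

We have $\chi_I(x_j)\geq\mathbf{1}\{x_j\in B(I)\}-d/(Q-d)$. The opponent is an insider with probability $1/2$, and $\PP(x_j\neq a_j)\leq2\delta_j$. Hence
\begin{equation*}
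G_i\geq\frac12\,\E_{\PP}\left[\mathbf{1}_{H_i}\,w_I(a_i)\,\mathbf{1}\{a_j\in B(I)\}\right]-\gamma(k)\left(\delta_j+\frac{d}{Q-d}\right).
\end{equation*}
The labels are independent given $I$, and $I$ is favorable. The last expectation is therefore at least $\PP(H_i)\gamma(k)/512$. Adding over the two bidders and using (\ref{reach}), (\ref{small}) and $Q\geq2^{15}d$, we obtain
\begin{equation*}
G_1+G_2\geq\gamma(k)\left(3\cdot2^{-13}-\delta-\frac{2d}{Q-d}\right)\geq2^{-13}\gamma(k).\quad\blacksquare
\end{equation*}

\section*{References}

{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Alth\"ofer, I. (1994), ``On sparse approximations to randomized strategies and convex combinations,'' \emph{Linear Algebra and its Applications} 199.
\item Ashlagi, I. and Y. Gonczarowski (2018), ``Stable matching mechanisms are not obviously strategy-proof,'' \emph{Journal of Economic Theory} 177.
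\item Aumann, R. and S. Hart (2003), ``Long cheap talk,'' \emph{Econometrica} 71.
\item Babichenko, Y., S. Barman and R. Peretz (2014), ``Simple approximate equilibria in large games,'' \emph{Proc. EC}.
\item Bade, S. and Y. Gonczarowski (2017), ``Gibbard--Satterthwaite success stories and obvious strategyproofness,'' \emph{Proc. EC}.
\item Bei, X. and Z. Huang (2011), ``Bayesian incentive compatibility via fractional assignments,'' \emph{Proc. SODA}.
\item Chandra, A., M. Furst and R. Lipton (1983), ``Multi-party protocols,'' \emph{Proc. STOC}.
\item Cleve, R. (1986), ``Limits on the security of coin flips when half the processors are faulty,'' \emph{Proc. STOC}.
\item Daskalakis, C. and S. M. Weinberg (2012), ``Symmetries and optimal multi-dimensional mechanism design,'' \emph{Proc. EC}.
\item Dodis, Y. and A. Smith (2005), ``Entropic security and the encryption of high entropy messages,'' \emph{Proc. TCC}.
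\item Gershkov, A., J. Goeree, A. Kushnir, B. Moldovanu and X. Shi (2013), ``On the equivalence of Bayesian and dominant strategy implementation,'' \emph{Econometrica} 81.
\item Goldreich, O., S. Goldwasser and N. Linial (1998), ``Fault-tolerant computation in the full information model,'' \emph{SIAM Journal on Computing} 27.
\item Gordon, S. D. and J. Katz (2012), ``Partial fairness in secure two-party computation,'' \emph{Journal of Cryptology} 25.
\item H\"afner, S., M. Pycia and H. Zeng (2025), ``Mechanism design with information leakage,'' arXiv:2511.00715.
\item Hartline, J., R. Kleinberg and A. Malekian (2011), ``Bayesian incentive compatibility via matchings,'' \emph{Proc. SODA}.
\item Hoeffding, W. (1963), ``Probability inequalities for sums of bounded random variables,'' \emph{Journal of the American Statistical Association} 58.
\item Li, S. (2017), ``Obviously strategy-proof mechanisms,'' \emph{American Economic Review} 107.
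\item Lipton, R., E. Markakis and A. Mehta (2003), ``Playing large games using simple strategies,'' \emph{Proc. EC}.
\item Mackenzie, A. (2020), ``A revelation principle for obviously strategy-proof implementation,'' \emph{Games and Economic Behavior} 124.
\item Mookherjee, D. and M. Tsumagari (2014), ``Mechanism design with communication constraints,'' \emph{Journal of Political Economy} 122.
\item Myerson, R. (1981), ``Optimal auction design,'' \emph{Mathematics of Operations Research} 6.
\item Pycia, M. and P. Troyan (2023), ``A theory of simplicity in games and mechanism design,'' \emph{Econometrica} 91.
\item Sanghvi, S. and S. Vadhan (2008), ``The round complexity of two-party random selection,'' \emph{SIAM Journal on Computing} 38.
\item Xiong, S. (2024), ``Mechanism design with sequential-move games: revelation principle,'' arXiv preprint.
\item Yao, A. C.-C. (2017), ``Dominant-strategy versus Bayesian multi-item auctions: maximum revenue determination and comparison,'' \emph{Proc. EC}.
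\end{list}
}

\end{document}
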